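\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Superluminal Neutrino without Paradox and Its Least Possible Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac-type equation by which Ni proposed to resolve the ``superluminal
paradox'' has an indefinite norm and exponentially growing solutions. We give
a Dirac-type equation for a neutrino in a medium that has a positive norm, no
growing solution and no signal outside the light cone. It nevertheless has a
resonance exactly on the tachyonic mass shell, over a prescribed band of any
finite extent. We then prove that its width (the imaginary part of the on-shell
self-energy), a semicircle in the variable $E-p$, is at every point of the band
the smallest allowed in any local quantum theory of a canonical Weyl field. We
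also find the optimum when neutrino and antineutrino are both tachyonic, and an
asymptotically sharp bound on the attenuation that accompanies a general
superluminal velocity law. A neutrino with Ni's mass parameter of 1.6 eV that is
tachyonic from 10 to 40 MeV has an attenuation length of at most 2.1 m at
16 MeV.
\end{abstract}
\maketitle

Let an inertial frame $\Sigma'$ move with velocity $v$ along the $x$ axis of
another one, $\Sigma$, and put $\hbar=c=1$. For a particle with energy $E$ and
momentum $p$ along this axis, the Lorentz transformation (LT) is diagonal in
the variables $z=E+p$ and $y=E-p$:
\begin{equation}
z'=\kappa z,\qquad y'=y/\kappa,\qquad \kappa=\sqrt{(1-v)/(1+v)}.
\label{LT}
\end{equation}
A tachyon with mass parameter $m>0$ lies on the shell
\begin{equation}
E^2-p^2=zy=-m^2,\qquad E=\tfrac12(z-m^2/z),\qquad p=\tfrac12(z+m^2/z).
\label{shell}
\end{equation}
For $z>m$ it has $E>0$ and velocity $u=p/E>1$. If $v>1/u$, then $z'<m$. The
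energy in $\Sigma'$ is then negative, and absorption precedes emission. Ni
\cite{Ni} called these puzzles the ``superluminal paradox''. In its sharpest
form, two observers in relative motion exchange tachyons and a reply arrives
before the question is sent \cite{BBN}.

Ni was motivated by negative fitted values of the squared neutrino mass. The
KATRIN value, $-0.14^{+0.13}_{-0.15}$ eV$^2$ \cite{KATRIN}, is compatible with
zero, but the question of principle remains. Ni's answer was to read the
negative-energy wave as an antineutrino, as in Ref.~\cite{BDS}, using the
equation (equivalent to that of Ref.~\cite{CHK})
\begin{equation}
i\partial_t\xi=i\vec\sigma\cdot\nabla\xi-m\eta,\qquad
i\partial_t\eta=-i\vec\sigma\cdot\nabla\eta+m\xi .
\label{Ni}
\end{equation}
Let $\chi$ be a unit spinor with $\sigma_x\chi=-\chi$. For waves proportional
to $\chi e^{i(px-Et)}$, Eq.~(\ref{Ni}) gives $y\xi=-m\eta$ and $z\eta=m\xi$.
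The propagator of $\xi$ and the conserved density are
\begin{equation}
G=\frac{1}{y+m^2/z}=\frac{E+p}{E^2-p^2+m^2},\qquad
|\xi|^2-|\eta|^2=\Bigl(1-\frac{m^2}{z^2}\Bigr)|\xi|^2 .
\label{GNi}
\end{equation}
The boost that makes the energy negative therefore makes the density negative
too. Moreover, there are exponentially growing waves with $|p|<m$, and locality
is lost if they are discarded \cite{AKS}.

Later theories pay a similar price. They admit negative norms \cite{JW}, or
they replace light-cone causality by an absolute time order \cite{CR}. A
covariant scalar theory on a doubled Fock space \cite{Paczos} has been
criticized on the ground that its fields commute everywhere \cite{Jod}. General
causality bounds on dispersion laws are also known \cite{Heller}, and have
recently been made sharp for undamped modes \cite{CMM,PS}. They require the
mode to remain a pole on the physical sheet for complex momenta, which a
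resonance does not, and a dispersion law at real momenta is not constrained by
itself \cite{Gav}. On the other hand, an absorbing medium can have a
superluminal group velocity \cite{Brillouin}, and this has been considered for
neutrinos \cite{Cahill}. The effect is limited by the gain--phase relation
\cite{Bode} and by related bounds for optical systems \cite{optics}. We use
this old mechanism to settle two questions. Can a local theory with positive
norm reproduce the shell (\ref{shell}) exactly? If so, what is the least
absorption with which it can be done?

Choose any $0<a<b$. We replace $\eta$ by a continuum of sterile spinors
$\eta_s$, $a<s<b$, coupled to $\xi$ as in the Friedrichs model
\cite{Friedrichs}:
\begin{equation}
\begin{aligned}
i\partial_t\xi&=i\vec\sigma\cdot\nabla\xi-V\xi+\int_a^b g(s)\eta_s\,ds,\\
i\partial_t\eta_s&=-i\vec\sigma\cdot\nabla\eta_s+s\eta_s+g(s)\xi .
\end{aligned}
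\label{new}
\end{equation}
The two coupling terms now have the same sign. We take $V=m^2/\sqrt{ab}$ and
$g=\sqrt{\gamma_1/\pi}$, where
\begin{equation}
\gamma_1(s)=m^2\sqrt{\Bigl(\frac1a-\frac1s\Bigr)\Bigl(\frac1s-\frac1b\Bigr)} .
\label{g1}
\end{equation}
For the same plane waves as before, the second equation gives
$\eta_s=g\xi/(z-s)$. The retarded propagator of $\xi$ is thus
$G=1/[y+\Pi(z)]$, with
\begin{equation}
\Pi(z)=V+\frac1\pi\int_a^b\frac{\gamma_1(s)\,ds}{s-z}
=\frac{m^2}{z}\left[1+\frac{\sqrt{(z-a)(z-b)}}{\sqrt{ab}}\right].
\label{Pi}
\end{equation}
Here the root is cut along $[a,b]$ and behaves as $z$ at infinity. To verify
the second equality, note that the root equals $-\sqrt{ab}$ at $z=0$, so the
last expression has no pole. It is bounded, tends to $V$ at infinity, and has
the values $m^2/z\pm i\gamma_1(z)$ on the two sides of the cut. Cauchy's
formula then gives the integral. Consequently
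\begin{equation}
G=\frac{E+p}{E^2-p^2+m^2+iz\gamma_1(z)}\qquad(a<z<b).
\label{BW}
\end{equation}

This is the propagator (\ref{GNi}) with a width, and no approximation has been
made. At each fixed $z$ in the band it is a Breit--Wigner peak in $E^2-p^2$,
centered at $-m^2$ and carrying the whole spectral weight. For $b=2a$ its
half-width is at most $m^2/\sqrt8$. With $x^\pm=(t\pm x)/2$ one has
$Et-px=zx^-+yx^+$. Integration over $y$ shows that the wave emitted with a
given $z$ is, for $x^+>0$,
\begin{equation}
\xi\propto\exp\left[-izx^-+im^2x^+/z\right]\,e^{-\gamma_1(z)x^+}.
\end{equation}
This is the plane wave of Eq.~(\ref{Ni}) times an attenuation factor. By
rotational invariance the same holds in every direction. If $a<m<b$, the band
even contains the point $E=0$, $u=\infty$.

We can now return to the paradox. Equation (\ref{new}) is the rest-frame form
of the covariant system
\begin{equation}
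i\bar\sigma^\mu\partial_\mu\xi=-VU_\mu\bar\sigma^\mu\xi+\int_a^b g\eta_s\,ds,
\qquad
i\sigma^\mu\partial_\mu\eta_s=sU_\mu\sigma^\mu\eta_s+g\xi ,
\end{equation}
where $\sigma^\mu=(1,\vec\sigma)$, $\bar\sigma^\mu=(1,-\vec\sigma)$, and
$U^\mu$ is the four-velocity of a medium. Put $\Psi=(\xi,\eta_s)$ and
$\Psi^\dagger\Psi=|\xi|^2+\int|\eta_s|^2ds$, and let $J$ be $+1$ on $\xi$ and
$-1$ on the $\eta_s$. In every inertial frame the system reads
\begin{equation}
i\partial_t\Psi=iJ\vec\sigma\cdot\nabla\Psi+M\Psi ,
\label{sym}
\end{equation}
where $M$ is bounded, Hermitian and free of derivatives. This form persists
for any finite number of media in relative motion, each with its own $\eta_s$.
It also persists if the observers vary the couplings smoothly in space and time
in order to emit and absorb. In all these cases
\begin{equation}
\partial_t(\Psi^\dagger\Psi)=\nabla\cdot(\Psi^\dagger J\vec\sigma\Psi),\qquad
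|\Psi^\dagger J\vec\sigma\Psi|\le\Psi^\dagger\Psi .
\label{current}
\end{equation}

Integrating over space shows that the evolution is unitary for a positive norm
in every frame, so no solution grows. Integrating over a truncated backward
light cone, through whose side the flux can only leave, shows that a solution
vanishing on the base vanishes inside. We may therefore impose canonical
anticommutation relations on a positive-definite Fock space. The anticommutator
at unequal times is the kernel of the evolution (\ref{sym}), and it vanishes at
spacelike separation.

If an observer changes $M$ in some region, the change in the field solves
Eq.~(\ref{sym}) with zero initial data and a source in that region. It
therefore vanishes outside the causal future of the region. {\it Thus
Eq.~(\ref{new}) has the tachyonic shell on the whole band $a<z<b$, and yet no
arrangement of moving media, emitters and absorbers of this kind sends a
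message into the past.} The peak of a packet outruns light only through the
attenuation of its rear part.

The negative energy needs no reinterpretation either. For one medium at rest,
filling the negative-energy modes gives a ground state. An excitation with
$E'<0$ shows only that this is not the ground state of the Hamiltonian of
$\Sigma'$. The same happens to a phonon seen by a supersonic observer.

We next show that no theory does better. Let $\xi$ be any two-component Fermi
field, with arbitrary interactions, in a state invariant under space and time
translations. Put $\psi=\chi^\dagger\xi$ and
\begin{equation}
A(t,p)=\int d^3x\,e^{-ipx}\langle\{\psi(t,\vec x),\psi^\dagger(0)\}\rangle,
\qquad G(E,p)=-i\int_0^\infty e^{iEt}A(t,p)\,dt .
\end{equation}
We call $\xi$ a local canonical Weyl field if three conditions hold.

(P) For real $p$, $A(t,p)=\int e^{-iEt}d\rho_p(E)$ with a probability measure
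$\rho_p$. This expresses a positive norm and the canonical equal-time
anticommutator.

(C) The anticommutator vanishes at spacelike separation.

(W) For real $t$ and $p$, $A(t/\lambda,\lambda p)\to e^{-ipt}$ as
$\lambda\to\infty$. That is, the Weyl kinetic term dominates at short
distances.

Equation (\ref{new}) satisfies all three. For (W), note that
$A(t/\lambda,\lambda p)$ is the $\xi\xi$ element of $\exp[-i(Jp+M/\lambda)t]$.

By (C) and the Paley--Wiener theorem, $A$ is entire in $p$ and of exponential
type at most $|t|$ (compare Ref.~\cite{Hui}). By (P), $|A|\le1$ for real $p$.
The Phragm\'en--Lindel\"of theorem then gives
\begin{equation}
|A(t,p)|\le e^{|t|\,|\im p|},\qquad |G|\le\frac1{\im E-|\im p|}.
\label{PL}
\end{equation}
In particular $G$ is analytic in the tube $\im E>|\im p|$, which is the region
$\im z>0$, $\im y>0$. We claim that throughout this tube
\begin{equation}
F\equiv1/G\ \text{ is analytic and }\ \im F\ge\im y .
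\label{F}
\end{equation}

First we show that $\im G<0$; the bosonic analogue is in Ref.~\cite{CLSZ}. Take
real $E_0$, $p_0$, $n$ with $|n|<1$, and $\epsilon>0$. The function
$G(E_0+i\epsilon+\tau,p_0+n\tau)$ is bounded and analytic for $\im\tau\ge0$.
For real $\tau$ the momentum is real, and $G=\int d\rho_p(E')/(E-E')$ has a
negative imaginary part. By the Poisson formula the same holds for $\im\tau>0$.
Letting $\epsilon\to0$ gives $\im G\le0$ at every point of the tube. The
inequality is strict by the open mapping theorem. Hence $F$ is analytic and
$\im F>0$.

Second, by Eq.~(\ref{PL}) and Vitali's theorem, the limit (W) holds for complex
$p$ as well. Dominated convergence gives
\begin{equation}
\lambda G(\lambda E,\lambda p)
=-i\int_0^\infty e^{iEt}A(t/\lambda,\lambda p)\,dt\ \longrightarrow\ 1/y ,
\label{scale}
\end{equation}
and by Eq.~(\ref{PL}) the convergence is locally uniform in the tube. Write a
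point of the tube as $(E,p)=k_1+ik_2$, with $k_1,k_2$ real. Then
$f(\tau)=F(k_1+\tau k_2)$ is a Herglotz function, that is, an analytic map of
the upper half plane into itself. By Eq.~(\ref{scale}),
$f(i\lambda)/i\lambda\to\im y$. The integral representation of Herglotz
functions gives $\im f(i)\ge\lim f(i\lambda)/i\lambda$, which proves
Eq.~(\ref{F}).

Now observe that the complexified tachyonic shell lies inside the tube: if
$\im y>0$, then $z=-m^2/y$ has $\im z>0$. This is false for an ordinary mass
shell. The on-shell inverse propagator
\begin{equation}
h(y)=F\big|_{z=-m^2/y}
\end{equation}
is therefore a Herglotz function of one variable. By Eq.~(\ref{F}), the limit
$C=\lim_{\lambda\to\infty}|h(y+i\lambda)|/\lambda$, which is finite and
independent of $y$, satisfies $C\ge1$.

We say that the field is {\it tachyonic with width $\gamma(z)$} on a set of
real $z$ if $h(y+i0)=i\gamma(z)$, with $\gamma$ real and $y=-m^2/z$, almost
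everywhere on that set. When $F$ is continuous up to the real shell, this is
the usual mass-shell condition $\re G^{-1}=0$, and $1/\pi\gamma$ is the height
of the spectral function there. For a Breit--Wigner peak in $E$, $\gamma$ is
the half-width divided by the weight of the peak.

{\it If a local canonical Weyl field is tachyonic for $a<z<b$, then throughout
this band
\begin{equation}
\gamma(z)\ \ge\ \gamma_1(z)
=m^2\sqrt{\Bigl(\frac1a-\frac1z\Bigr)\Bigl(\frac1z-\frac1b\Bigr)} .
\label{main}
\end{equation}
Equality at one point implies equality at all points, and Eq.~(\ref{new})
attains it.}

For the proof we borrow a comparison from the theory of reflectionless Jacobi
matrices \cite{Remling}. Every Herglotz function has finite nonzero boundary
values almost everywhere, and has the representation \cite{AD}
\begin{equation}
\ln h(y)=c_0+\int\Bigl(\frac1{s-y}-\frac{s}{1+s^2}\Bigr)\theta(s)\,ds,\qquad
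\theta(s)=\frac1\pi\arg h(s+i0)\in[0,1],
\label{exp}
\end{equation}
with $c_0$ real. Put $\alpha=m^2/a$ and $\beta=m^2/b$. The band is
$-\alpha<y<-\beta$, and on it $\theta=1/2$. Compare $h$ with
$h_1=\sqrt{(y+\alpha)(y+\beta)}$, which behaves as $y$ at infinity and whose
modulus on the band is the semicircle $\gamma_1$. Its function $\theta_1$
equals $1$ to the left of the band, $1/2$ on it and $0$ to the right.

The difference $\Delta=\theta-\theta_1$ vanishes on the band, so $h/h_1$ is
continuous up to the open band. For $y$ in the band, Eq.~(\ref{exp}) gives
\[
\ln\left|\frac{h}{h_1}\right|(y+i0)-\ln\left|\frac{h}{h_1}\right|(y+i\lambda)
=\int\frac{\Delta(s)}{s-y}\,\frac{\lambda^2}{(s-y)^2+\lambda^2}\,ds .
\]
Since $\Delta\le0$ to the left and $\Delta\ge0$ to the right, the integrand is
nonnegative. Monotone convergence as $\lambda\to\infty$ yields
\begin{equation}
\ln\frac{\gamma}{\gamma_1}=\ln C+\int\frac{\Delta(s)}{s-y}\,ds .
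\label{id}
\end{equation}
Both terms are nonnegative, which proves Eq.~(\ref{main}). Equality at one
point forces $C=1$ and $\Delta=0$, that is, $h=h_1$. Equation (\ref{BW}) shows
that this case occurs.

So far only the neutrino was required to be tachyonic. The right-handed
antineutrino is the hole of a mode with $(E,p)$ reversed, so its band is
$-b<z<-a$. {\it If the field is tachyonic on both bands, then for $a<z<b$
\begin{equation}
\sqrt{\gamma(z)\gamma(-z)}\ \ge\ \gamma_2(z)
\equiv\frac{m^2}{ab\,|z|}\sqrt{(z^2-a^2)(b^2-z^2)} ,
\label{both}
\end{equation}
and there is an equation of the form (\ref{sym}) with
$\gamma(z)=\gamma(-z)=\gamma_2(z)$.}

To see this, compare $h$ with $h_2=\sqrt{(y^2-\alpha^2)(y^2-\beta^2)}/y$, which
again behaves as $y$ at infinity. On the bands $\beta<|y|<\alpha$ its modulus
is $\gamma_2$ and $\theta_2=1/2$. Elsewhere $\theta_2=1$ on $(-\infty,-\alpha)$
and $(0,\beta)$, and $\theta_2=0$ on $(-\beta,0)$ and $(\alpha,\infty)$.
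Equation (\ref{id}) holds with $\gamma_2$ and $\Delta=\theta-\theta_2$, by
monotone convergence for $|s|>\alpha$ and dominated convergence for
$|s|<\beta$. Adding it at $y$ and $-y$ gives
\[
\ln\frac{\gamma(z)\gamma(-z)}{\gamma_2(z)^2}
=2\ln C+\int\frac{2s\,\Delta(s)}{s^2-y^2}\,ds .
\]
The integrand is nonnegative on each of the four intervals just listed, which
proves Eq.~(\ref{both}).

To attain it, let $s$ run over $a<|s|<b$ in Eq.~(\ref{new}), with
$g=\sqrt{\gamma_2/\pi}$. Replace the term $-V\xi$ by $V\xi_0$, where one more
spinor obeys $i\partial_t\xi_0=i\vec\sigma\cdot\nabla\xi_0+V\xi$. Cauchy's
formula gives, as in Eq.~(\ref{Pi}),
\begin{equation}
F=y-\frac{m^4}{ab\,y}
+\frac{m^2}{z}\left[1+\frac{\sqrt{(z^2-a^2)(z^2-b^2)}-z^2}{ab}\right],
\end{equation}
where the root behaves as $z^2$ at infinity and equals $-ab$ at $z=0$. At
$y=-m^2/z$ everything cancels except the root, leaving $F=i\gamma_2$ on both
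bands. (This model has a second resonance, at $y=m^2z/ab$.)

A time-of-flight experiment measures a displacement rather than a mass shell,
and the velocity law need not be that of Eq.~(\ref{shell}). There is a bound
for this case too, and it needs neither (W) nor a resonance shape. In the
one-particle picture $|A(t,p)|^2$ is the probability that a neutrino is still
in its initial mode at time $t$. The surviving part of a packet narrow in
momentum has moved a distance $X=-\partial_p\arg A$.

Take a momentum band $[p_1,p_2]$ with midpoint $\bar p$ and half-length $r$,
and write $p=\bar p+r\cos\phi_p$ with $0\le\phi_p\le\pi$. Let $\delta(p)$ be
real-analytic near the band. {\it Assume (P) and (C). If at some time $t>0$ one
has $X\ge t[1+\delta(p)]$ wherever $A\neq0$ in the band, then in the band
\begin{equation}
|A(t,p)|\le e^{-t\Gamma(p)},\qquad
\Gamma(p)=\frac1\pi\int_{p_1}^{p_2}\delta(q)
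\ln\left|\frac{\sin\frac12(\phi_p+\phi_q)}{\sin\frac12(\phi_p-\phi_q)}\right|dq .
\label{time}
\end{equation}
For $\delta>0$ the exponent is sharp in the limit of small velocity excess.}

To prove this, expand $\delta(\bar p+r\cos\phi)\sin\phi=\sum_{n\ge1}d_n\sin
n\phi$. The $d_n$ decay exponentially. Define
\begin{equation}
\Phi(p)=-r\sum_{n\ge1}\frac{d_n}{n}w^n,\qquad
p=\bar p+\frac r2\Bigl(w+\frac1w\Bigr),\quad |w|\le1 .
\end{equation}
This function is analytic off the band, real on the rest of the real axis, and
zero at infinity. It is continuous up to the band, and $\Phi'$ has at worst
inverse square-root singularities at the two ends. On the upper side of the
band $w=e^{-i\phi_p}$, so that
\begin{equation}
\re\Phi'=-\delta,\qquad
\im\Phi=r\sum_{n\ge1}\frac{d_n}{n}\sin n\phi_p=\Gamma .
\label{Phi}
\end{equation}
The last equality holds because $2\sum_n\sin n\phi_p\sin n\phi_q/n$ is the
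logarithm in Eq.~(\ref{time}), which is positive.

Consider $B(p)=e^{ipt}A(t,p)e^{-it\Phi(p)}$ in the upper half plane. By
Eq.~(\ref{PL}), $|B|\le e^{t\im\Phi}$. Hence $|B|\le1$ on the real axis outside
the open band, and $\limsup|B|\le1$ at infinity. Suppose that $\sup|B|>1$. Then
$B$ is not constant, and the supremum is attained at a point of the open band.
Hopf's boundary lemma makes the derivative of $\ln|B|$ into the half plane
strictly negative there. But by the Cauchy--Riemann equations this derivative
is
\[
-\partial_p\arg B=X-t-t\delta\ge0 .
\]
So $|B|\le1$, which is Eq.~(\ref{time}).

For sharpness, take Eq.~(\ref{new}) with $V=0$, $(a,b)=(2p_1,2p_2)$ and
$\pi g(s)^2=\epsilon\Gamma(s/2)$, so that $F=y+\epsilon\Phi(z/2)$. Keep $p$ in
a compact part of the open band. For small $\epsilon$, $F$ has no zero at real
$E$, and $\rho_p$ has the density $-\im G/\pi$. With $t=T/\epsilon$ and
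$y=\epsilon Y$,
\begin{equation}
e^{ipt}A=-\frac1\pi\int e^{-iYT}\,\im\frac1{Y+\Phi(p+\epsilon Y/2)}\,dY
\ \longrightarrow\ e^{iT\Phi(p)}\qquad(\epsilon\to0).
\end{equation}
Indeed the density is bounded by a constant times $1/(1+Y^2)$ and tends to a
Cauchy density, uniformly in $p$. The $p$ derivative converges as well. The
same bound applies to it while $p+\epsilon Y/2$ stays in a slightly larger
compact part of the band. In the rest of the band $|Y|$ is of order
$1/\epsilon$ and $\Phi'$ is integrable, so that part contributes $O(\epsilon)$.

Hence $X-t\to T\delta$ and $|A|\to e^{-T\Gamma}$. Now carry out this
construction with a slightly wider band and with $\delta$ multiplied by a
factor slightly above one. For small $\epsilon$ the hypothesis then holds, with
excess $\epsilon\delta$, on all of $[p_1,p_2]$. Since $\Gamma$ changes
arbitrarily little, the exponent in Eq.~(\ref{time}) cannot be increased by any
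fixed factor at any interior $p$.

The rate $\Gamma$ does not even depend on canonical normalization. Let $\psi$
be any local Fermi operator, of any spin, smeared over a double cone of radius
$R$. Then $A$ has exponential type at most $t+2R$, and positivity gives
$|A(t,p)|\le N\equiv\sup_qA(0,q)$ for real $p$. The proof above applies to
$A/N$, with $e^{ipt}$ replaced by $e^{ip(t+2R)}$ and $t\delta$ by $t\delta-2R$.
For constant $\delta$, Eq.~(\ref{Phi}) gives
$\Gamma=\delta\sqrt{(p-p_1)(p_2-p)}\le\delta r$. By linearity, therefore,
$|A|\le Ne^{2Rr}e^{-t\Gamma}$.

These bounds are severe for real neutrinos. A tachyon with $p\ge p_1>m$ has
$u=p/\sqrt{p^2-m^2}\ge1+m^2/2p^2$. For $\delta=m^2/2p^2$ the function $\Phi$ is
$(\Pi-V)/2$, with $p_1,p_2$ in place of $a,b$. Indeed both are analytic in
$|w|<1$ and vanish at $w=0$, and their real parts on $|w|=1$ differ by a
constant. A neutrino that keeps pace with a tachyon across the band thus obeys
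\begin{equation}
|A(t,p)|^2\le\exp\left[-m^2t
\sqrt{\Bigl(\frac1{p_1}-\frac1p\Bigr)\Bigl(\frac1p-\frac1{p_2}\Bigr)}\,\right].
\label{surv}
\end{equation}
For the band from 10 to 40 MeV the root is largest at 16 MeV, where it equals
$3.75\times10^{-8}$ eV$^{-1}$. With the value $m=1.6$ eV of Ref.~\cite{Ni}, the
right side falls by a factor $e$ every 2.1 m. Conversely, suppose that at least
5\% of such a state survives at 16 MeV over 50 kpc, the distance of SN1987A
\cite{SN}. Then $t=7.8\times10^{27}$ eV$^{-1}$, and Eq.~(\ref{surv}) gives
$m\lesssim10^{-10}$ eV. This limit is conditional. It assumes a homogeneous
medium along the path, it concerns only a mass state known to have arrived, and
it counts a loss of $|A|^2$ as a loss from the beam. The last assumption holds
for conversion into sterile states but not for pure dephasing.

\smallskip

{\bf Summary and discussion:}

(a) Equation (\ref{new}) reproduces the tachyonic shell exactly on any band
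$0<a<E+p<b$, with a positive norm, no growing solution and strict
microcausality. The superluminal paradox is absent in every frame, even when
several media move relative to one another. Equation (\ref{Ni}) and the
reinterpretation of negative energies do not achieve this.

(b) The least width that makes this possible is the semicircle (\ref{main}), or
Eq.~(\ref{both}) when antineutrinos are included. Both bounds are
nonperturbative, and both are attained at every point of the band. For a
general superluminal velocity law the attenuation is bounded by
Eq.~(\ref{time}), which we have shown to be sharp only for small velocity
excess.

(c) Two features of the proposal in Ref.~\cite{Ni} cannot be kept by any local
canonical Weyl field. The tachyon cannot be stable, since $\gamma_1>0$. Nor can
the band reach $z=0$, since $\gamma_1\to\infty$ as $a\to0$. In a
boost-invariant state $h(y/\kappa)=h(y)/\kappa$, so one tachyonic band would
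extend to all $z>0$. A preferred frame, which Ni associated with the cosmic
background, is therefore a necessary property of the state.

(d) The medium enters Eq.~(\ref{new}) as a prescribed background, and the
sterile continuum is designed to be extremal. We have not embedded it in the
electroweak theory, and we do not claim that neutrinos in nature are
superluminal.

\end{document}
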